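# Delocalization by a finite-bandwidth quantum bath at arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms localized by a random potential can be set free by collisions with a second, "clean" species that does not feel the disorder. This has been observed in a two-dimensional Bose mixture, at one disorder strength and over a finite time. Whether it persists when the disorder far exceeds the bandwidth of the bath is beyond the reach of experiment and of weak-coupling theory. Here we prove that it does, provided the dirty atoms are dilute and tunnel more slowly than the clean ones. A dirty atom on the square lattice, colliding with an ideal Bose gas at infinite temperature, leaves every finite region, and its disorder-averaged imbalance tends to zero. This holds for every disorder strength, every nonzero coupling and every positive bath density. For closed mixtures with finite densities of both species, the infinite-time imbalance correlation tends to zero, uniformly in the volume, as the dirty density and the clean–clean interaction are reduced. The dynamics is fully Hamiltonian and includes the back-action on the bath.

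---

A strong random potential prevents a quantum particle from spreading [1,2], and interacting systems can retain a similar memory of their initial state [3]. Contact with a bath is expected to erase this memory. The expectation is least secure for a bath made of lattice atoms. Such a bath has a bounded spectrum, so a typical hop in strong disorder needs energy from several bath atoms at once [4]. The bath also feels the localized system and may itself become localized [5,6].

Rubio-Abadal et al. [7] realized this setting with about 124 bosons in a square lattice. At a disorder strength of 28 tunneling energies, the density imbalance of the dirty component relaxed when 40 or 90 atoms were clean. With 20 clean atoms it survived for about 1100 tunneling times. Later simulations of chains found delocalization for large baths [8], while the fate of a one-atom bath remains disputed [9,10].

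The rigorous results known to us need either a Markovian bath or weak coupling. Schenker [11] and Fröhlich and Schenker [12] proved diffusion in a random potential under Markovian noise or a Lindblad equation. For Hamiltonian baths, diffusion has been proved at weak coupling and without disorder [13,14]. The decay of bound states has been proved at weak coupling under a golden-rule condition [15]. In this work we prove delocalization by a Hamiltonian lattice bath with no condition on the size of the coupling or of the disorder.

We consider the two-species Bose–Hubbard model on $\mathbb Z^2$, first with one dirty atom at position $X$:

$$
H=-J\sum_{|x-y|=1}a_x^\dagger a_y-J_d\sum_{|x-y|=1}|x\rangle\langle y|+\delta_X+U\,n_X .\tag{1}
$$

Here $a_x$ annihilates a clean boson, $n_x=a_x^\dagger a_x$, $\delta$ is the potential, and $\hbar=1$. The gas starts in the infinite-temperature state $\omega$, in which the $n_x$ are independent geometric variables of mean $\rho$. Throughout we assume

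$$
0<J_d<J,\qquad U\neq0,\qquad \rho>0 .\tag{2}
$$

Let $P_t(x,y)$ be the probability that a dirty atom prepared at $x$ is found at $y$ at time $t$.

**Theorem 1.**

*(a) For every potential $\delta:\mathbb Z^2\to\mathbb R$ and all $x,y$, we have $P_t(x,y)\to0$ as $t\to\infty$.*

*(b) If $\delta$ is random with a translation-invariant law, then for every nonzero wave vector $\mathbf q$ in the Brillouin zone,*

$$
\lim_{t\to\infty}\sum_y e^{i\mathbf q\cdot y}\,\mathbb E\,P_t(0,y)=0 .
$$

For $\mathbf q=(0,\pi)$ the sum is the even–odd imbalance measured in Ref. [7]. No time average is taken. The conditions $U\ne0$ and $\rho>0$ are necessary, since otherwise the atom is Anderson localized at strong disorder [2]. For a single dirty atom there is thus no critical bath density and no critical disorder strength.

We now turn to closed mixtures. On a torus of even side $L$, with dirty bosons $b_x$ and $\tilde n_x=b_x^\dagger b_x$, let

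$$
\begin{aligned}
H_L={}&-\sum_{|x-y|=1}\big(J a_x^\dagger a_y+J_d\, b_x^\dagger b_y\big)+\sum_x\big(\delta_x+Un_x\big)\tilde n_x\\
&+\tfrac12\sum_x\big[U_c\,n_x(n_x-1)+U_d\,\tilde n_x(\tilde n_x-1)\big].
\end{aligned}\tag{3}
$$

Brackets denote the average over the disorder and over the infinite-temperature state with clean density $\rho$ and dirty density $\rho_d$. For the imbalance operator $\mathcal I=\sum_x(-1)^{x_2}\tilde n_x$, define the plateau

$$
D_L=\lim_{T\to\infty}\frac1T\int_0^T\frac{\langle \mathcal I(t)\,\mathcal I\rangle}{\langle \mathcal I^2\rangle}\,dt .
$$

It is the fraction of a weak initial density modulation that survives forever.

**Theorem 2.** *Assume (2), fix any $U_d$, and let the $\delta_x$ be independent and identically distributed with a finite exponential moment, for example Gaussian of any width. For every $\alpha>0$ there are $\eta>0$ and $L_0$ such that*

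$$
D_L<\alpha\quad\text{for all even }L\ge L_0,\quad 0<\rho_d<\eta,\quad |U_c|<\eta .
$$

The trend seen in Ref. [7], a plateau that disappears as the clean fraction grows, therefore holds in this regime at infinite time, at arbitrarily large size and at any disorder strength.

The proofs are given in the Supplementary information and have three steps.

1. Any memory that survives at long times yields an operator $A$ that commutes with the incoming and outgoing fields of fast clean atoms, and hence with their scattering amplitudes.
2. Fast clean atoms outrun the dirty one, so these amplitudes continue analytically to complex momentum. At infinite imaginary momentum only the contact interaction remains. Thus $A$ commutes with the low-frequency part of the dirty density.
3. Causality widens this frequency window by a fixed amount each time another clean atom is scattered. Eventually every frequency is covered, and $A$ must act trivially on the dirty atom.

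The last step is the exact counterpart of the multi-atom processes mentioned above.

The tools have a long history. We use Yang–Feldman fields [16], dispersion relations [17], a velocity condition as in Compton scattering [18], Foguel's treatment of weak limits [19], and the relation between plateaus and conserved quantities [20]. Scattering theory was used to prove ergodicity at arbitrary coupling for classical open systems in Ref. [21].

The results do not cover the exact parameters of Ref. [7], where $J_d=J$, the clean atoms interact strongly, and both densities are comparable. In particular they do not decide the fate of the plateau seen with 20 clean atoms. They give no relaxation rate, and Theorem 2 does not assert that the plateau is exactly zero at fixed $\rho_d>0$. They do show that in a mixture with slower dirty atoms, no amount of disorder protects a dilute component from an ideal lattice gas. A state-dependent lattice could test this regime. Equal tunneling, where the analytic continuation becomes marginal, is the natural next case.

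## Supplementary information

### Operators and light cone

We work in the Araki–Woods representation of $\omega$ [22] and write $\langle x\rangle=1+|x|$. All gas operators below change the number of clean atoms by a definite amount, and they may depend on $\delta$. We use the noncommutative $L^p$ norms [23]

$$\|Y\|_p=(\mathbb E\,\omega(|Y|^p))^{1/p},\qquad 2\le p<\infty .$$

For a fixed potential, $\mathbb E$ is omitted.

The density matrix of $\omega$ on any finite set is proportional to $\lambda^{N}$, where $N$ is the particle number and $\lambda=\rho/(1+\rho)>0$. It commutes with each such operator up to a power of $\lambda$. Hölder's inequality therefore gives

$$\|YY'\|_p\le C\|Y\|_{2p}\|Y'\|_{2p},\qquad \|Y^\dagger\|_p\le C\|Y\|_p .$$

Moreover, $\omega$ is a trace on number-conserving operators, and number-conserving evolutions preserve all these norms. Polynomials in the fields have finite norms.

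An operator of the whole system is a matrix $Y(x,y)$ of gas operators. We define $e^{-iHt}$ by its norm-convergent Dyson series in the dirty hopping. Each entry is the free gas evolution times a bounded number-conserving operator. In Heisenberg operators $Y(t)=e^{iHt}Ye^{-iHt}$, the free evolutions combine into isometries of the $L^p$ norms.

Let $\gamma_t(\zeta)=\sup_x\|e^{-iHt}(x+\zeta,x)\|$. Conjugating $H$ by $e^{\pm\kappa_1X_1\pm\kappa_2X_2}$ changes only the dirty hopping, as in Ref. [24]. It produces an anti-Hermitian part of norm $2J_d(\sinh\kappa_1+\sinh\kappa_2)$. Hence, for $\kappa_i\ge0$,

$$
\gamma_t(\zeta)\le\exp\!\big[-\kappa_1|\zeta_1|-\kappa_2|\zeta_2|+2J_d|t|(\sinh\kappa_1+\sinh\kappa_2)\big].\tag{S1}
$$

Use $(\kappa_1,\kappa_2)=(\kappa,0)$ inside a ball of radius $C(1+|t|\cosh\kappa)$ and $(\kappa+1,1)$ outside it. This gives, for $i=1$ and by symmetry for $i=2$,

$$
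\sum_\zeta\langle\zeta\rangle^l e^{\kappa|\zeta_i|}\gamma_t(\zeta)\le C_l\,(1+|t|\cosh\kappa)^{l+2}\,e^{2J_d|t|\sinh\kappa},\tag{S2}
$$

with $C_l$ independent of $\kappa\ge0$. We fix velocities and a rate such that

$$
2J_d<v'<v<2J,\qquad 0<\mu\le1,\qquad 2J_d\sinh\mu<v'\mu .
$$

Call a matrix *tempered* if for all $p,l$ there are $C,m$ with

$$\|Y(x,y)\|_p\le C\min\big\{\langle x\rangle^m\langle y\rangle^{-l},\ \langle y\rangle^m\langle x\rangle^{-l}\big\}.$$

Tempered matrices form an algebra closed under adjoints. Let $A$ be a number-conserving contraction, with no decay assumed. For tempered $Y$, the entries of $AY$ and $YA$ are absolutely convergent sums, and $[A,\cdot\,]$ obeys the Leibniz rule. Commutation with $A$ is always meant entrywise.

### Incoming and outgoing fields

Let $\varepsilon_1(k)=-2J\cos k$ and $\varepsilon(k)=\varepsilon_1(k_1)+\varepsilon_1(k_2)$. A smooth function $f$ on the Brillouin zone is *fast in direction $i$* if it is supported in $\{2J\sin k_i>v\}$. Set

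$$
f_t(y)=\int dk\,f(k)\,e^{i\varepsilon(k)t-ik\cdot y},\qquad
\phi_f(t)=\sum_yf_t(y)\,a_y(t),\qquad
j_f(t)=U\big(f_t(X)a_X\big)(t).
$$

The Heisenberg equations give $\dot\phi_f=-ij_f$. For fast $f$ and all $p,l,l'$ there are $C,m$ with

$$
\|j_f(t)(x,y)\|_p\le C\langle t\rangle^{-l'}\langle x\rangle^m\langle y\rangle^{-l},\tag{S3}
$$

and likewise with $x$ and $y$ exchanged.

To see this, bound the entry by $C\sum_z\gamma_t(z-x)|f_t(z)|\gamma_t(z-y)$. Integration by parts shows that $f_t(z)$ decays faster than any power of $t$ for $|z_i|\le v|t|$. If $|t|\ge|x|/(v-v')$, all other $z$ satisfy $|z_i-x_i|>v'|t|$. Their contribution is exponentially small by (S2) with $\kappa=\mu$. If $|t|<|x|/(v-v')$, powers of $t$ can be absorbed in $\langle x\rangle^m$. The decay in $y$ follows from

$$\gamma_t(z-y)\le C\langle t\rangle^{l+2}\langle z-x\rangle^l\langle x\rangle^l\langle y\rangle^{-l}.$$

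The limits $a_\pm(f)=\lim_{t\to\pm\infty}\phi_f(t)$ therefore exist and are tempered. For every $t$,

$$
a_+(f)=\phi_f(t)-i\int_t^\infty j_f(s)\,ds,\qquad a_-(f)=\phi_f(t)+i\int_{-\infty}^tj_f(s)\,ds .\tag{S4}
$$

Time evolution maps $a_\pm(f)$ to $a_\pm(e^{-i\varepsilon t}f)$.

Let $\mathcal N_\pm$ be the set of number-conserving contractions that commute with $a_\pm(f)$ and $a_\pm(f)^\dagger$ for all $f$ fast in either direction. These sets are convex and invariant under time evolution. They are also closed under entrywise $L^2$ convergence, because uniformly bounded operators that converge in $L^2$ converge in every $L^p$.

**Proposition.** *Every $A\in\mathcal N_+\cap\mathcal N_-$ has the form $A(x,y)=A_0$ for $x=y$ and $A(x,y)=0$ for $x\neq y$, with a single gas operator $A_0$.*

### Long-time limits

We first deduce Theorem 1 from the Proposition. We use two Hilbert spaces of number-conserving matrices.

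- For part (a), the squared norm is $\sum_{x,y}\|Y(x,y)\|_2^2$, and $O=|y\rangle\langle y|$.
- For part (b), the space $\mathcal H_{\mathbf q}$ consists of matrices with $Y(x+z,y+z)=e^{i\mathbf q\cdot z}\,T_zY(x,y)$, where $T_z$ translates the gas and the disorder. The squared norm is $\sum_x\|Y(x,0)\|_2^2=\sum_y\|Y(0,y)\|_2^2$, and $O=e^{i\mathbf q\cdot X}$.

Since $\omega$ is a trace on the entries, time evolution is a unitary group $e^{it\mathcal L}$ on each space. The quantities in Theorem 1 are the inner products of $O(t)$ with $|x\rangle\langle x|$ and with $O$, respectively. It suffices to show that $O(t)\to0$ weakly.

Suppose not. Then there are $t_n\to\infty$ such that $e^{it_n\mathcal L}$ converges weakly to an operator $W$ with $WO\neq0$. As a weak limit of commuting unitaries, $W$ is normal.

Since $\phi_f(t)$ commutes with $O(t)$, Eq. (S4) gives

$$[a_+(f),O(t)]=-i\int_t^\infty[j_f(s),O(t)]\,ds .$$

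By (S3), its entries tend to zero as $t\to\infty$, and the same holds with $a_+(f)^\dagger$. The weak limit $WO$ is a norm limit of convex combinations of the $O(t_n)$ with arbitrarily large $n$. Hence $WO\in\mathcal N_+$. In the same way $W^\dagger O\in\mathcal N_-$.

Both $W$ and $W^\dagger$ map any vector into the closed convex hull of its orbit, so they preserve $\mathcal N_\pm$. Consequently

$$
A=W^\dagger WO=WW^\dagger O\in\mathcal N_+\cap\mathcal N_-,\qquad \langle O,A\rangle=\|WO\|^2>0 .
$$

Apply the Proposition. In case (a), a matrix with constant diagonal has finite norm only if it vanishes. In case (b), covariance gives $\mathbb E\,\omega(A_0)=e^{i\mathbf q\cdot z}\,\mathbb E\,\omega(A_0)$ for all $z$, so $\langle O,A\rangle=\mathbb E\,\omega(A_0)=0$. Either conclusion is a contradiction. ∎

### Dispersion relation

Fix $A\in\mathcal N_+\cap\mathcal N_-$, and let $\mathcal C$ be the algebra of tempered matrices that commute with $A$. Let $\mathcal S_r$ be the set of functions whose Fourier transform is smooth and compactly supported in $(-r,r)$. We say that $B$ *has window $r$* if

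$$B_\chi=\int\chi(t)B(t)\,dt\in\mathcal C\quad\text{for all }\chi\in\mathcal S_r .$$

For $0<q<2\pi$ put $V_q=e^{iqX_2}$ and $r_q=4J\sin(q/2)$.

**Lemma 1.** *(i) $V_q$ has window $r_q$.*

*(ii) Let $B$ be a bounded operator on the dirty atom alone that conserves $X_1$ and changes $X_2$ by at most one. If $B$ has window $r$, then for all $g\in\mathcal S_{r_q}$ and $\chi\in\mathcal S_r$,*

$$
\iint_{s<t}g(s)\chi(t)\,[V_q(s),B(t)]\,ds\,dt\in\mathcal C .
$$

*Proof. Step 1: scattering amplitudes lie in $\mathcal C$.* Let $f,f'$ be fast in direction 1, and write $j=j_f$ and $j'=j_{f'}^\dagger$. By (S4) and the canonical commutation relations,

$$
\Lambda(s):=[a_+(f),j'(s)]=U\big(f_s(X)\overline{f'_s(X)}\big)(s)-i\int_s^\infty[j(s'),j'(s)]\,ds' .
$$

We have $i\int j'(s)\,ds=a_+(f')^\dagger-a_-(f')^\dagger\in\mathcal C$. Therefore

$$
\int\Lambda(s)\,ds\in\mathcal C .\tag{S5}
$$

In case (ii), $i[a_+(f),[a_-(f')^\dagger,B_\chi]]$ also lies in $\mathcal C$. By (S4) it equals

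$$
\int dt\,\chi(t)\int_{-\infty}^t ds\,\Big\{[\Lambda(s),B(t)]-i\int_t^\infty ds'\,\big[j'(s),[j(s'),B(t)]\big]\Big\}.\tag{S6}
$$

All these integrals converge by (S3).

Membership in $\mathcal C$ is tested by the functionals

$$\ell(Y)=\mathbb E\,\omega\big(M\,[A,Y](x_0,y_0)\big),$$

where $M$ is a bounded number-conserving gas operator. Apply $\ell$ to (S5) or (S6). In the terms with two currents, put $u=s'-s\ge0$. Insert the position $y$ of the dirty atom at time $s$ and its position $y+\zeta$ at time $s'$. Write the momenta in $f$ and $f'$ as $k$ and $k+Q$. Both identities then take the form

$$
0=\int dQ\int ds\,\Big\{C_Q(s)\int dk\,w\,e^{i\nu_Q(k)s}+\int_0^\infty du\sum_\zeta F_Q(s,u,\zeta)\int dk\,w\,e^{i\theta}\Big\},\tag{S7}
$$

where

$$
w=f(k)\overline{f'(k+Q)},\qquad \nu_Q(k)=\varepsilon(k)-\varepsilon(k+Q),\qquad \theta=\varepsilon(k)u+\nu_Q(k)s-k\cdot\zeta .
$$

The $Q$ integral is initially performed before the time integrals. Step 2 justifies moving it outside.

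The contact term is bounded and equals

$$
C_Q(s)=U\,\ell\big(e^{iQ\cdot X(s)}\big)\quad\text{in case (i)},\qquad
C_Q(s)=U\!\int_s^\infty\!dt\,\chi(t)\,\ell\big([e^{iQ\cdot X(s)},B(t)]\big)\quad\text{in case (ii)}.
$$

The function $F_Q$ collects the remaining operator factors. They are multiplied by $e^{iQ\cdot y}$, summed over $y$ and, in case (ii), integrated over $t$. Both $C_Q$ and $F_Q$ are continuous in $Q$.

In every operator ordering in (S5) and (S6), the two currents are either adjacent or separated by $B(t)$ with $s<t<s'$. The displacement $\zeta$ is therefore produced by propagators of total duration $u$, together with at most one step in direction 2 from $B$. We bound these propagators by (S2). We bound all other propagators by (S2) with $\kappa=l=0$, the entries of $A$ by one, and the two fields by Hölder's inequality. Powers of $t$ are integrable against $\chi$. This gives, with $m$ fixed and uniformly in $Q$,

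$$
\sum_\zeta\langle\zeta\rangle^le^{\kappa|\zeta_i|}\,|F_Q(s,u,\zeta)|\le C_l\,\langle s\rangle^m(1+u\cosh\kappa)^{m+l}\,e^{2J_du\sinh\kappa}.\tag{S8}
$$

The bound holds for all $\kappa\ge0$ if $i=1$, and for $0\le\kappa\le1$ if $i=2$.

*Step 2: fixing the momentum transfer.* For $Q^\circ=(0,q)$ the energy transfer does not depend on $k_1$:

$$
\nu_{Q^\circ}(k)=\nu(k_2)=-r_q\sin(k_2+q/2).
$$

Each value in $(-r_q,r_q)$ is attained at a point $k_2^\circ$ with $\nu'(k_2^\circ)\ne0$. Restrict $k$ to a small box around $k^\circ=(\pi/2,k_2^\circ)$ and $k+Q$ to a small box around $k^\circ+Q^\circ$. On these boxes $|\partial_2\nu_Q|\ge c_0>0$ and $|\partial_1\nu_Q|\le\eta$, where $\eta$ can be made as small as we wish.

In the region $|\zeta_1|,|\zeta_2|\le v'u+\eta|s|$ we have

$$
|\partial_1\theta|\ge(v-v')u-2\eta|s|,\qquad|\partial_2\theta|\ge(c_0-\eta)|s|-(2J+v')u .
$$

Add a large multiple of the first inequality to the second, and then choose $\eta$ small. This gives $|\nabla_k\theta|\ge c(u+|s|)$. By integration by parts, the $k$ integral decays faster than any power of $u+|s|$ in this region. The $k$ integral in the contact term likewise decays faster than any power of $|s|$. Outside the region, the sum of $|F_Q|$ is exponentially small in $u+|s|$, by (S8) with $\kappa=\mu$.

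Thus (S7) converges absolutely, uniformly in $Q$, and is bounded by finitely many derivatives of $w$. This justifies its order of integration. By density of sums of products, (S7) extends to all smooth $w$ supported in the product of the two boxes.

Take $w=w_1(k_1)w_2(k_2)$ times an approximate delta function at $Q=Q^\circ$. Continuity in $Q$ yields

$$
\int dk_1\,w_1(k_1)\,\Phi(k_1)=0,\tag{S9}
$$

where

$$
\Phi(k_1)=\Phi_0+\int ds\int_0^\infty du\sum_\zeta e^{i[\varepsilon_1(k_1)u-k_1\zeta_1]}\,K(s,u,\zeta_2)\,F_{Q^\circ}(s,u,\zeta),
$$

$$
K(s,u,\zeta_2)=\int dk_2\,w_2(k_2)\,e^{i[\varepsilon_1(k_2)u+\nu(k_2)s-k_2\zeta_2]},\qquad \Phi_0=\int g(s)\,C_{Q^\circ}(s)\,ds,
$$

and $g(s)=K(s,0,0)$. In (S9) the $k_1$ integral is performed first. Since $\nu'\ne0$ on the support of $w_2$, integration by parts gives

$$|K|\le C_l\langle s\rangle^{-l}(1+u+|\zeta_2|)^l .$$

*Step 3: complex momentum.* Let $k_1=k+i\kappa$ with $k$ near $\pi/2$ and $\kappa>0$. The exponential in $\Phi$ has modulus at most $e^{\kappa|\zeta_1|-vu\sinh\kappa}$. Use (S8) and the bound on $K$ with $l=m+2$. For some $m'$,

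$$
|\Phi(k+i\kappa)-\Phi_0|\le C\int_0^\infty(1+u\cosh\kappa)^{m'}e^{-(v-2J_d)u\sinh\kappa}\,du .\tag{S10}
$$

Hence $\Phi$ is analytic in a half-strip above the real axis. The right side of (S10) is $O(e^{-\kappa})$ as $\kappa\to\infty$, so $\Phi\to\Phi_0$.

Consider $\Psi(\xi)=\int w_1(k)\Phi(k+\xi)\,dk$ for $\operatorname{Im}\xi=\kappa>0$ and small $|\operatorname{Re}\xi|$. We show that it extends continuously to $\kappa=0$.

- If $|\zeta_1|\le v'u$, the exponential has modulus at most one, and the $k$ derivative of its phase has modulus at least $(v-v')u$. The $k$ integral then decays faster than any power of $u$, uniformly for small $\kappa$.
- If $|\zeta_1|>v'u$, use (S8) at rate $\mu$. It dominates the factor $e^{\kappa|\zeta_1|}$ for all $\kappa\le\kappa_0$, where $(\mu-\kappa_0)v'>2J_d\sinh\mu$.

Dominated convergence gives the continuous extension. Its boundary values are the left side of (S9) with a shifted $w_1$, so they vanish. Schwarz reflection gives $\Psi\equiv0$. Letting $\kappa\to\infty$ with $\int w_1\neq0$, we obtain $\Phi_0=0$.

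As $w_2$ varies, $g$ ranges over all functions with smooth Fourier transform supported near the frequency $\nu(k_2^\circ)$. A partition of unity extends $\Phi_0=0$ to all $g\in\mathcal S_{r_q}$. Since $U\ne0$ and $\ell$ is arbitrary, this proves (i) and (ii). ∎

### Widening the frequency window

**Lemma 2.** *Let $F$ be bounded and continuous on $\mathbb R^2$. Suppose that $\iint_{s<t}g(s)\chi(t)F(s,t)\,ds\,dt=0$ for all $g\in\mathcal S_{r'}$ and $\chi\in\mathcal S_r$. Then $\int\chi(t)F(t,t)\,dt=0$ for all $\chi\in\mathcal S_{r+r'}$.*

*Proof.* The Fourier transform of $\mathbf 1_{s<t}F$ vanishes on the rectangle $(-r',r')\times(-r,r)$. Write a given frequency in $(-r-r',r+r')$ as $\beta'+\beta$, with $(\beta',\beta)$ in this rectangle.

Let $\chi$ have its spectrum close to $\beta'+\beta$, and let $h$ have its spectrum close to $-\beta'$. The test function $h(t-s)\chi(t)$ then has its spectrum inside the rectangle. Consequently

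$$
G(u)=\mathbf 1_{u>0}\int\chi(t)F(t-u,t)\,dt
$$

satisfies $\int hG\,du=0$ for all such $h$. Its Fourier transform thus vanishes on an interval.

Because $G$ is bounded and supported on a half-line, this transform is the boundary value of a function analytic in a half-plane. By reflection, $G=0$. Let $u\downarrow0$, and use a partition of unity in frequency. ∎

*Proof of the Proposition.* Let $Z=V_\pi=(-1)^{X_2}$, for which $r_\pi=4J$. Apply Lemma 1(ii) and then Lemma 2 to $F(s,t)=\ell([Z(s),B(t)])$. For every $B$ allowed in Lemma 1(ii),

$$
B\text{ has window }r\quad\Longrightarrow\quad[Z,B]\text{ has window }r+4J .\tag{S11}
$$

The operator $[Z,B]$ is again of the allowed form.

Let $H_2$ be the dirty hopping in direction 2, and set $B_q=[H,V_q]=[H_2,V_q]$. Since $\dot V_q(t)=iB_q(t)$, Lemma 1(i) shows that $B_q$ has window $r_q$. The operator $B_q$ changes $X_2$ by exactly one, so it anticommutes with $Z$. Hence

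$$
[Z,[Z,B_q]]=4B_q .
$$

Two applications of (S11) therefore widen the window of $B_q$ by $8J$. By iteration, $B_q$ has every window. Letting $\chi$ approach a delta function gives $B_q(t)\in\mathcal C$ for all $t$.

It follows that $[A,V_q(t)]$ does not depend on $t$. By Lemma 1(i) with $\int\chi\ne0$, it is zero. This holds for all $q$, so $A(x,y)=0$ unless $x_2=y_2$. Also $B_\pi Z=2H_2$ lies in $\mathcal C$.

The same argument applies with the two axes exchanged. Thus $A$ is diagonal and commutes with the dirty hopping in both directions. Since $J_d\neq0$, its diagonal entries are all equal. ∎

### Finite density of dirty atoms

We prove Theorem 2 by constructing a local operator whose time derivative approximates the imbalance.

Take $\mathbf q=(0,\pi)$. Let $\mathcal P\subset\mathcal H_{\mathbf q}$ consist of the finite-range matrices whose entries are number-conserving polynomials in the $a_x$, $a_x^\dagger$ and $\delta_x$. This space is dense, because polynomials are dense in $L^2$ for a law with an exponential moment. The generator acts on it by $\mathcal LG=[H,G]\in\mathcal P$.

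Each application of $\mathcal L$ produces a bounded number of terms. Each term is a dirty hop, a factor $\delta_x$, a commutator with the clean hopping, or a left or right multiplication by some $n_x$. On polynomials of degree at most $m$, the last two operations have norm $O(m+1)$ and raise the degree by at most two. This is the usual Fock-space bound in the Araki–Woods representation. A product of $l$ disorder variables has $L^2$ norm at most $C^ll!$. Hence

$$\|\mathcal L^lG\|\le C_G^{\,l}\,l!\qquad(l\ge1).$$

Nelson's theorem [25] states that a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. Thus $\mathcal P$ is a core for $\mathcal L$.

We showed that $Z(t)\to0$ weakly in $\mathcal H_{\mathbf q}$. So $Z$ is orthogonal to $\ker\mathcal L$ and lies in the closure of $\mathcal L\mathcal P$. Choose $G\in\mathcal P$ such that

$$
R=Z-[H,G]\quad\text{satisfies}\quad\|R\|<\tfrac12\sqrt\alpha .
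$$

The choice of $G$ does not involve $L$, $\rho_d$, $U_c$ or $U_d$.

For $Y\in\mathcal P$ and large even $L$, define $\hat Y=\sum_{x,y}Y(x,y)\,b_x^\dagger b_y$ on the torus. Then $\hat Z=\mathcal I$, and normal ordering the dirty operators gives

$$
\mathcal I-[H_L,\hat G]=\hat R+R_4+U_cR_2 .\tag{S12}
$$

Here $R_4$ is normal ordered and quartic in the dirty operators, and $R_2$ is of the form $b^\dagger b$ times gas operators. All three terms are sums of translates of fixed local polynomials, weighted by $(-1)^{x_2}$. The alternating sign cancels their means, and only overlapping translates are correlated.

With $\|Y\|_L^2=\langle Y^\dagger Y\rangle$ and $\rho_d\le1$, Wick's theorem for the dirty operators gives

$$
\begin{aligned}
\|\mathcal I\|_L^2&=L^2\rho_d(1+\rho_d),&\qquad \|\hat R\|_L^2&\le L^2\big[\rho_d(1+\rho_d)\|R\|^2+C\rho_d^2\big],\\
\|R_4\|_L^2&\le CL^2\rho_d^2,&\qquad\|R_2\|_L^2&\le CL^2\rho_d ,
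\end{aligned}
$$

where $C$ does not depend on $L$, $\rho_d$ or $U_c$.

For each disorder realization, $H_L$ is a direct sum of finite blocks with fixed particle numbers. The state is proportional to the trace on each block. The infinite-time average $\Pi$ is therefore an orthogonal projection for $\|\cdot\|_L$. It annihilates $[H_L,\hat G]$, and $D_L=\|\Pi\mathcal I\|_L^2/\|\mathcal I\|_L^2$. By (S12),

$$
\sqrt{D_L}\le\frac{\|\mathcal I-[H_L,\hat G]\|_L}{\|\mathcal I\|_L}\le\|R\|+C'\big(\sqrt{\rho_d}+|U_c|\big).
$$

Choosing $\eta\le1$ with $C'(\sqrt\eta+\eta)<\tfrac12\sqrt\alpha$ proves Theorem 2. ∎
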